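\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Traveling waves for surface diffusion]{A short proof of the existence of\\ non-convex traveling waves for surface diffusion\\ with constant contact angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kagaya and Kohsaka showed that surface diffusion of a plane curve whose endpoints slide on a line has a traveling wave for every pair of acute contact angles, and arbitrarily many non-convex ones when one angle is small enough. We give a short, self-contained proof of their theorem, including the order of the wave speeds and the exact numbers of sign changes. The waves are found on a single branch of solutions that starts from a circular arc, and one Pr\"ufer angle counts the oscillations along this branch.
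\end{abstract}

\maketitle

\section{Introduction}

A plane curve moves by surface diffusion if its normal velocity $V$ and its curvature $\kappa$ satisfy $V=-\kappa_{ss}$, where $s$ denotes arc length. This law goes back to Mullins' theory of thermal grooving \cite{M}. We are concerned with a curve $\Gamma(t)$ whose left and right endpoints $P_-(t)$ and $P_+(t)$ slide along the $x$-axis $\Pi$:
\begin{equation}\label{SDB}
\left\{\begin{array}{l}
V=-\kappa_{ss}\quad\mbox{on }\Gamma(t),\\
P_\pm(t)\in\Pi,\\
\sphericalangle(\Gamma(t),\Pi)=\psi_\pm\ \mbox{ and }\ \kappa_s=0\quad\mbox{at }P_\pm(t).
\end{array}\right.
\end{equation}
The constants $\psi_\pm$ are the interior contact angles. A \emph{traveling wave} with profile $\mathcal W(0)$ and speed $c\in\mathbb R$ is a solution of the form
\[
\mathcal W(t)=\mathcal W(0)+ct\vec e_1,\qquad \vec e_1=(1,0).
\]
As in \cite{KK}, the profiles considered are graphs of smooth functions. From one wave we get others by translation and scaling,
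\begin{equation}\label{scaling}
(\mathcal W(0),c)\mapsto(\lambda\mathcal W(0)+a\vec e_1,\ c/\lambda^3),\qquad \lambda>0,\ a\in\mathbb R.
\end{equation}

For the area preserving curvature flow with the same contact angle condition, the traveling wave is convex and is unique up to translation and scaling \cite{SK,KK2}. Surface diffusion is of fourth order and can destroy convexity \cite{GI}. Kagaya and Kohsaka \cite[Theorem 1.1]{KK} found that this difference is already visible in the traveling waves. Our purpose is to give a simpler proof of their result, which reads as follows.

\begin{thm}\label{thm:main}
Let $\psi_\pm\in(0,\pi/2)$, and consider traveling waves for \eqref{SDB} whose profiles are graphs.
\begin{enumerate}
\item[(i)] The speed of any such wave is positive, zero or negative according as $\psi_--\psi_+$ is positive, zero or negative.
\item[(ii)] At least one such wave exists.
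\item[(iii)] If $\psi_-=\psi_+$, the wave is unique up to \eqref{scaling}. Its profile is a circular arc and its speed is $0$.
\item[(iv)] There are numbers $\psi_->m_1>m_2>\cdots>0$, depending only on $\psi_-$, with the following property. If $\psi_+<m_j$, in particular if $\psi_+\in[m_{j+1},m_j)$, then there are $2j-1$ waves with speeds $c_k$ and profiles
\[
\mathcal W_k(0)=\{(x,w_k(x))\,|\,l_k^-\le x\le l_k^+\},\qquad 1\le k\le 2j-1,
\]
of length $1$ such that:
\begin{enumerate}
\item[(a)] $0<c_1<c_2<\dots<c_{2j-1}$.
\item[(b)] $w_k>0$ immediately to the right of $l_k^-$, $(w_k)_x(l_k^-)=\tan\psi_-$, and $(w_k)_{xx}(l_k^-)<0$.
\item[(c)] As $x$ runs through $(l_k^-,l_k^+)$, the functions $(w_k)_x$, $(w_k)_{xx}$, $w_k$ change sign in turn, in this cyclic order. They do so $k$, $k$, $k-1$ times, respectively, if $k$ is odd, and $k+1$, $k$, $k$ times if $k$ is even.
\end{enumerate}
Reflecting the profiles in the $y$-axis and replacing $c_k$ by $-c_k$ gives the corresponding waves with $\psi_-$ and $\psi_+$ interchanged.
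\end{enumerate}
\end{thm}

The waves in (iv) are non-convex by (c), and no two of them are related by \eqref{scaling}. The proof also shows that one may take $m_j=e^{-32j}\psi_-$; see Remark \ref{rem:explicit}.

From \cite{KK} we keep the general plan: write an equation for the tangent angle, use its energy identity, and shoot first in the initial curvature $\alpha$ and then in the speed $c$. Most of the work in \cite{KK} goes into controlling the set of admissible $\alpha$, ordering the zeros by an eight-step induction, and proving by a second induction two-sided estimates for the gaps between the zeros and for the size of the solution and its derivatives at each zero. Here the first shooting becomes the inversion of an increasing function on $\mathbb R$, and the order of the zeros follows from one sign rule. The second induction is not needed. A Pr\"ufer angle is continuous in $c$ and counts the zeros, and a single upper bound on the gaps shows that it tends to infinity. The numbers $m_j$ are then read off from the speeds at which this angle is an odd multiple of $\pi$, where the right contact angle is automatically positive.

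The tools have earlier sources. The tangent angle equation was used by Kanel, Novick-Cohen and Vilenkin \cite{KNV} for coupled surface and grain boundary motion. Ogden and Warren \cite{OW}, in constructing a complete translating curve, replaced its nonlinearity by a monotone one and used a form of Lemma \ref{lem:positive}; we use the same device in Section \ref{sec:alpha}. Sign rules of the kind in Lemma \ref{lem:order} are classical for third order equations \cite{H,L} and for cyclic feedback systems \cite{MS}, and the polar angle is due to Pr\"ufer \cite{P}. No result of these papers, or of \cite{KK}, is assumed below. We use only existence, uniqueness and continuous dependence for Lipschitz initial value problems.

Section \ref{sec:profile} contains the profile equation and the proofs of (i) and (iii). The branch of solutions is constructed in Section \ref{sec:alpha}, and its zeros are counted in Section \ref{sec:zero}. Parts (ii) and (iv) are proved in Section \ref{sec:main}.

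\section{Profile equation of traveling waves}\label{sec:profile}

By \eqref{scaling} we may assume that the profile has length $1$ and starts at the origin. Parametrize it from left to right by arc length, as $(x(s),y(s))$ with $(x',y')=(\cos\Theta,\sin\Theta)$ and $|\Theta|<\pi/2$. For the normal $(-\sin\Theta,\cos\Theta)$ we have $\kappa=\Theta'$ and $V=-cy'$. Thus $V=-\kappa_{ss}$ says that $\Theta''-cy$ is constant, and the boundary conditions make this constant zero. Therefore \eqref{SDB} becomes
\begin{equation}\label{BVP}
\left\{\begin{array}{l}
\Theta''=cy,\quad y'=\sin\Theta\quad\mbox{on }[0,1],\\
\Theta(0)=\psi_-,\quad y(0)=y(1)=0,
\end{array}\right.
\end{equation}
together with
\begin{equation}\label{right}
\Theta(1)=-\psi_+.
\end{equation}
Conversely, a solution of \eqref{BVP} and \eqref{right} with $|\Theta|<\pi/2$ yields a traveling wave if we put $x(s)=\int_0^s\cos\Theta$. Its profile is the graph of a function $w$ with
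\begin{equation}\label{graph}
w_x=\tan\Theta,\qquad w_{xx}=\frac{\Theta'}{\cos^3\Theta},\qquad w=y.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (iii)]
By \eqref{BVP}, $(\cos\Theta+y\Theta')'=cy^2$. Hence
\[
\cos\psi_+-\cos\psi_-=c\int_0^1y^2\,ds.
\]
The integral is positive since $y'(0)>0$, and (i) follows. If $\psi_-=\psi_+$, then $c=0$, so $\Theta$ is affine and equals $\psi_-(1-2s)$. This function is odd about $s=1/2$, so it does give $y(1)=0$. It describes a circular arc, which proves (iii).
\end{proof}

The substitution $(\Theta(s),y(s),c)\mapsto(-\Theta(1-s),y(1-s),-c)$ interchanges $\psi_-$ and $\psi_+$ and reflects the profile. This gives the last sentence of (iv) and reduces (ii) to the case $\psi_->\psi_+$. From now on $\psi_-\in(0,\pi/2)$ is fixed. Nothing depends on $\psi_+$ until Section \ref{sec:main}.

\section{Shooting with respect to $\alpha$}\label{sec:alpha}

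In this section we solve \eqref{BVP} for every $c\ge0$, leaving \eqref{right} aside.

\begin{prop}\label{prop:branch}
There are solutions $(\Theta_c,y_c)$ of \eqref{BVP}, $c\ge0$, such that $|\Theta_c|\le\psi_-$, $\Theta_0(s)=\psi_-(1-2s)$, and $\Theta_c(s)$ and $\Theta_c'(s)$ are continuous in $(s,c)\in[0,1]\times[0,\infty)$.
\end{prop}

The following lemma will be applied first to a difference of two solutions and later to a solution itself. Indices $i$ are read modulo $3$.

\begin{lemma}\label{lem:positive}
Let $a_0,a_1,a_2$ be continuous and nonnegative on $[0,1]$, and let
\begin{equation}\label{cyclic}
u_i'=a_iu_{i+1},\qquad i=0,1,2.
\end{equation}
If $u_0,u_1,u_2$ are nonnegative at a point $\sigma$, then they are nonnegative and nondecreasing on $[\sigma,1]$.
\end{lemma}

\begin{proof}
The Picard iterates for the initial value problem at $\sigma$ are nonnegative on $[\sigma,1]$, hence so is their limit. Then $u_i'\ge0$ by \eqref{cyclic}.
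\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:branch}]
Let $f$ be the function that equals $\sin$ on $[-\psi_-,\psi_-]$ and is continued by its tangent lines outside. It is odd and $C^1$, and $\cos\psi_-\le f'\le1$. The problem
\[
\Theta''=cy,\quad y'=f(\Theta),\qquad (\Theta,\Theta',y)(0)=(\psi_-,\alpha,0)
\]
has a unique solution on $[0,1]$, depending continuously on $(\alpha,c)$. Put $G(\alpha,c)=y(1)$.

Let $c\ge0$ and $\alpha<\tilde\alpha$. The difference $(u_0,u_1,u_2)=(\tilde\Theta-\Theta,\tilde\Theta'-\Theta',\tilde y-y)$ of the corresponding solutions starts at $(0,\tilde\alpha-\alpha,0)$ and satisfies \eqref{cyclic} with
\[
a_0=1,\qquad a_1=c,\qquad a_2=\int_0^1f'(\Theta+tu_0)\,dt\ge\cos\psi_-.
\]
Lemma \ref{lem:positive} gives $u_1\ge\tilde\alpha-\alpha$. Hence $u_0\ge(\tilde\alpha-\alpha)s$ and
\[
G(\tilde\alpha,c)-G(\alpha,c)=u_2(1)\ge\tfrac12(\tilde\alpha-\alpha)\cos\psi_-.
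\]
Consequently $G(\cdot,c)$ has exactly one zero $\alpha(c)$, and
\[
|\alpha(c)-\alpha(\bar c)|\le\frac{2\,|G(\alpha(\bar c),c)|}{\cos\psi_-}\to0\qquad\mbox{as }c\to\bar c.
\]
So the solution $(\Theta_c,y_c)$ with $\alpha=\alpha(c)$ has the stated continuity. Since $f$ is odd, $\alpha(0)=-2\psi_-$.

It remains to show that $|\Theta_c|\le\psi_-$, for then $f(\Theta_c)=\sin\Theta_c$. The function $F(\theta)=\int_0^\theta f$ is even and strictly increasing in $|\theta|$, and
\[
\bigl(F(\Theta_c)-y_c\Theta_c'\bigr)'=-cy_c^2\le0.
\]
A maximum point $\sigma$ of $|\Theta_c|$ is an endpoint or a critical point, so $y_c(\sigma)\Theta_c'(\sigma)=0$. Thus $F(\Theta_c(\sigma))\le F(\psi_-)$, as required.
\end{proof}

\section{Zero points along the branch}\label{sec:zero}

Let $c>0$. The triple $(u_0,u_1,u_2)=(\Theta_c,\Theta_c',y_c)$ satisfies \eqref{cyclic} with the positive coefficients
\[
a_0=1,\qquad a_1=c,\qquad a_2=\frac{\sin\Theta_c}{\Theta_c}\ge\frac12,
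\]
where $a_2=1$ at the zeros of $\Theta_c$. This system is linear and $u_0(0)\ne0$, so the three functions have no common zero. Each has only finitely many zeros, since by Rolle's theorem an accumulation point would be a common zero. Let
\[
0=s_0<s_1<\dots<s_M=1
\]
be the zeros of $u_0u_1u_2$, and let $N(c)$ be the number of zeros of $\Theta_c\Theta_c'$ in $(0,1)$.

\begin{lemma}\label{lem:order}
Let $c>0$.
\begin{enumerate}
\item[(i)] If $u_i(\sigma)=0$ with $\sigma\in[0,1)$, then $u_{i+1}(\sigma)u_{i+2}(\sigma)<0$. In particular this zero is simple, and $\Theta_c'(0)<0$.
\item[(ii)] The points $s_1,\dots,s_{M-1}$ are zeros of $\Theta_c,\Theta_c',y_c,\Theta_c,\dots$, in this cyclic order. The numbers of sign changes of $\Theta_c,\Theta_c',y_c$ in $(0,1)$ are
\[
\lceil N(c)/2\rceil,\qquad\lfloor N(c)/2\rfloor,\qquad\lceil N(c)/2\rceil-1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $u$ or $-u$ has three nonnegative components at $\sigma$. By Lemma \ref{lem:positive}, $|y_c|$ is then nondecreasing on $[\sigma,1]$. Since $y_c(1)=0$, it vanishes on this whole interval, which is impossible. The case $i=2$, $\sigma=0$ gives $\Theta_c'(0)<0$.

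(ii) Let $u_i(s_n)=0$ with $n<M$. By (i) and \eqref{cyclic}, on $(s_n,s_{n+1})$ the functions $u_i$ and $u_{i+1}$ have the same sign and $u_{i+2}$ has the opposite sign. On this interval, therefore,
\begin{equation}\label{abs}
|u_i|'=a_i|u_{i+1}|,\qquad |u_{i+1}|'=-a_{i+1}|u_{i+2}|,\qquad |u_{i+2}|'=-a_{i+2}|u_i|.
\end{equation}
The first equation shows that $u_i(s_{n+1})\ne0$. If $s_{n+1}<1$, then also $u_{i+2}(s_{n+1})\ne0$ by (i), because $u_iu_{i+1}\ge0$ there. So the next zero belongs to $u_{i+1}$. Starting from $u_2(s_0)=0$, we obtain the cyclic order. If $s_{n+1}=1$, then $i\ne2$, because $u_2(1)=0$. So the list $s_1,\dots,s_{M-1}$ is nonempty and does not end with a zero of $y_c$. This gives the three numbers.
\end{proof}

\begin{lemma}\label{lem:gap}
$N(c)\ge c^{1/3}/8$ for every $c>0$.
\end{lemma}

\begin{proof}
Let $u_i(s_n)=0$ with $n<M$. Divide $[s_n,s_{n+1}]$ into three parts of equal length $\ell$ by points $\sigma<\tau$, and put $b_i=\min a_i$. By \eqref{abs}, $|u_i|$ increases while $|u_{i+1}|$ and $|u_{i+2}|$ decrease. Integrating the three equations \eqref{abs} over the first, second and third part, respectively, we get
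\begin{align*}
|u_i(\sigma)|&\ge\ell\, b_i\,|u_{i+1}(\sigma)|,\\
|u_{i+1}(\sigma)|&\ge\ell\, b_{i+1}\,|u_{i+2}(\tau)|,\\
|u_{i+2}(\tau)|&\ge\ell\, b_{i+2}\,|u_i(\sigma)|.
\end{align*}
Their product gives $1\ge\ell^3b_0b_1b_2\ge c\ell^3/2$, so $s_{n+1}-s_n=3\ell\le4c^{-1/3}$. By Lemma \ref{lem:order}(ii), $M=N(c)+\lceil N(c)/2\rceil\le2N(c)$. Summing over $n$ yields $1\le8N(c)c^{-1/3}$.
\end{proof}

We now replace the integer $N(c)$ by a continuous quantity. The pair $(\Theta_c,\Theta_c')$ never vanishes on $[0,1]$. For $c=0$ this is clear. For $c>0$ it follows from Lemma \ref{lem:order}(i) on $[0,1)$, and at $s=1$ from $y_c(1)=0$ and the absence of common zeros. Since $\Theta_c(0)>0>\Theta_c'(0)$, there are continuous functions $r>0$ and $\phi$ on $[0,1]\times[0,\infty)$ such that
\[
\Theta_c(s)=r\cos\phi,\qquad\Theta_c'(s)=-r\sin\phi,\qquad 0<\phi(0,c)<\pi/2.
\]
Define
\[
R(c):=\frac2\pi\,\phi(1,c).
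\]

\begin{prop}\label{prop:rotation}
The function $R$ is continuous on $[0,\infty)$, $R(0)<2$, and
\begin{equation}\label{count}
N(c)\le R(c)\le N(c)+1\qquad\mbox{for }c>0.
\end{equation}
In particular, $R(c)\to\infty$ as $c\to\infty$.
\end{prop}

\begin{proof}
Continuity holds by construction. Since $\Theta_0'<0$, the angle $\phi(\cdot,0)$ stays in $(0,\pi)$, so $R(0)<2$. For $c>0$, the zeros of $\Theta_c\Theta_c'$ are the points where $\phi$ is a multiple of $\pi/2$. At each such point of $(0,1)$, Lemma \ref{lem:order}(i) gives
\[
r^2\phi_s=(\Theta_c')^2-c\,\Theta_cy_c>0.
\]
So in $(0,1)$ the angle meets each multiple of $\pi/2$ at most once, and crosses it upward. It starts in $(0,\pi/2)$, so the multiples it crosses are exactly $\pi/2,\dots,N(c)\pi/2$. This proves \eqref{count}. The last assertion follows from Lemma \ref{lem:gap}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

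The right contact angle along the branch is the continuous function
\[
H(c):=-\Theta_c(1)=-r(1,c)\cos\frac{\pi R(c)}2.
\]
By Section \ref{sec:profile} and Proposition \ref{prop:branch}, each solution $c$ of $H(c)=\psi_+$ gives a traveling wave of speed $c$ whose profile is a graph of length $1$. We have
\begin{equation}\label{H}
H=0\ \mbox{ where $R$ is an odd integer},\qquad H>0\ \mbox{ where }R\in2+4\mathbb Z.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We have $H(0)=\psi_-$. By Proposition \ref{prop:rotation}, $R$ takes the value $3$, and $H=0$ there. Hence $H$ takes every value $\psi_+\in(0,\psi_-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
For each integer $n\ge2$, let $q_n$ be the smallest $c$ with $R(c)=n+1$, and let $p_n$ be the largest $c<q_n$ with $R(c)=n$. Both exist by Proposition \ref{prop:rotation}, and
\[
0<p_2<q_2\le p_3<q_3\le\cdots.
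\]
On $(p_n,q_n)$ we have $n<R<n+1$, so $N=n$ there by \eqref{count}.

For $k\ge1$, put $n_k=2k$ if $k$ is odd and $n_k=2k+1$ if $k$ is even, and let $I_k=(p_{n_k},q_{n_k})$. One of the integers $n_k$, $n_k+1$ is odd and the other lies in $2+4\mathbb Z$. By \eqref{H}, $H$ vanishes at one endpoint of $I_k$ and has a positive value $h_k$ at the other. Set
\[
m_j:=2^{-j}\min\{\psi_-,h_1,\dots,h_{2j-1}\}.
\]
These numbers depend only on $\psi_-$, and $\psi_->m_1>m_2>\cdots>0$.

Let $0<\psi_+<m_j$. For each $k\le2j-1$, the intermediate value theorem gives $c_k\in I_k$ with $H(c_k)=\psi_+$. Property (a) holds because the intervals $I_k$ are disjoint and lie in increasing order. Property (b) follows from \eqref{graph}, $y_{c_k}(0)=0$, $\Theta_{c_k}(0)=\psi_-$ and $\Theta_{c_k}'(0)<0$. Finally, $N(c_k)=n_k$, so Lemma \ref{lem:order}(ii) and \eqref{graph} give the cyclic order in (c), with $k,k,k-1$ sign changes if $n_k=2k$ and $k+1,k,k$ if $n_k=2k+1$.
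\end{proof}

\begin{rem}\label{rem:explicit}
The thresholds can be made explicit. For $c>0$, the vector $X=(\Theta_c,c^{-1/3}\Theta_c',c^{1/3}y_c)$ satisfies $|X'|\le c^{1/3}|X|$, so $|X(1)|\ge\psi_-\exp(-c^{1/3})$. Let $k\le2j-1$, and let $c$ be the endpoint of $I_k$ at which $H=h_k$. There $R$ is even, so $\Theta_c'(1)=y_c(1)=0$ and $h_k=|X(1)|$. Moreover $c^{1/3}\le8R(c)\le8(4j-2)$ by Lemma \ref{lem:gap} and \eqref{count}. Hence $h_k>e^{-32j}\psi_-$, and Theorem \ref{thm:main}(iv) holds with $m_j=e^{-32j}\psi_-$.
\end{rem}

\begin{rem}
Negative angles $\psi_+$, discussed in the last remark of \cite{KK}, can be treated on the same branch. If $n\equiv0$ or $3\pmod4$, then $H$ vanishes at one endpoint of $(p_n,q_n)$ and is negative at the other. So the number of waves also tends to infinity as $\psi_+\uparrow0$. For $\psi_+=0$ there are infinitely many, with speeds $q_2,q_4,q_6,\dots$.
\end{rem}

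\end{document}
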